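# The large $N$ limit of the tt\*-Toda equations and the $\mathbb{CP}^{N-1}$ phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behavior of the global radial solutions of the tt\*-Toda equations as the period $N$ tends to infinity. Every such solution is approximated, with an error bound uniform in its parameters, by an explicit solution of the $SU(\infty)$ Toda equation. For the solution attached to $\mathbb{CP}^{N-1}$ this proves the existence of the continuum limit proposed by Bourdeau and Douglas in 1993. The limit has a third order phase transition. We show that in a window of width $N^{-2/3}$ the transition is described by the Hastings–McLeod solution of Painlevé II, and that the tau function converges there to the Tracy–Widom distribution. The same critical behavior holds for a large class of global solutions.

## 1. Introduction and Main Results

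We consider the tt\*-Toda equations of period $N\ge2$,

$$
2(w_i)_{z\bar z}=-e^{2(w_{i+1}-w_i)}+e^{2(w_i-w_{i-1})},\qquad w_i:\mathbb C^*\to\mathbb R,\quad i\in\mathbb Z, \tag{1.1}
$$

together with the conditions

$$
w_{i+N}=w_i,\qquad w_i=w_i(|z|),\qquad w_i+w_{N-1-i}=0 .
$$

Cecotti and Vafa [CV1, CV2] obtained (1.1) as the equation for the ground state metric of certain supersymmetric field theories. Its global solutions were classified by Guest, Its and Lin [GIL] and by Mochizuki [Mo]. For each real $N$-periodic sequence with $\gamma_{i+1}-\gamma_i\ge-2$ and $\gamma_i+\gamma_{N-1-i}=0$ there is a unique smooth solution such that

$$
2w_i=(\gamma_i+o(1))\log|z|\quad(z\to0),\qquad w_i\to0\quad(z\to\infty). \tag{1.2}
$$

The sigma model with target $\mathbb{CP}^{N-1}$ corresponds to $\gamma_i=N-1-2i$, $0\le i<N$. For fixed $N$, the connection formulae between $z=0$ and $z=\infty$ are given in [TW2, GIL].

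This paper is about the limit $N\to\infty$. Bourdeau and Douglas [BD] studied it for $\mathbb{CP}^{N-1}$ under the ansatz that $w_i/N$ becomes a continuous function of $i/N$. This turns (1.1) into the $SU(\infty)$ Toda equation, and they selected a solution of the latter by a saddle point evaluation of a path integral. They also observed that the continuum description is delicate at $i/N=0$, where the instanton term closes the chain. To our knowledge, convergence of the solutions of (1.1) has not been proved, and no scaling limit at this point has been identified. The relevant range is $|z|\asymp N$, which the expansions at fixed $N$ do not cover. We solve both problems.

Throughout, $j$ is an integer and $k$ is a half-integer. Put

$$
t=\log(2|z|),\qquad Q_k=2w_{k-1/2}+2kt,\qquad U_j=e^{Q_{j+1/2}-Q_{j-1/2}},\qquad m_k=k+\tfrac12\gamma_{k-1/2}.
$$

Then (1.1) and (1.2) become

$$
Q_k''=U_{k-1/2}-U_{k+1/2},\qquad Q_{k+N}=Q_k+2Nt,\qquad Q_{-k}=-Q_k, \tag{1.3}
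$$

$$
Q_k=2m_kt+o(t)\quad(t\to-\infty),\qquad Q_k=2kt+o(1)\quad(t\to+\infty). \tag{1.4}
$$

The *exponents* $m_k$ are nondecreasing, with $m_{k+N}=m_k+N$ and $m_{-k}=-m_k$. For $\mathbb{CP}^{N-1}$ we have $m_k=N/2$ for $0<k<N$.

To describe the limit, let $d_k=\sqrt{\rho^2+(\eta-m_k)^2}$ for $\rho>0$, $\eta\in\mathbb R$, and set

$$
T(\rho,\eta)=\lim_{L\to\infty}\Big(\log 2L-\frac12\sum_{|k|<L}\frac1{d_k}\Big),\qquad
Y(\rho,\eta)=\lim_{L\to\infty}\frac12\sum_{|k|<L}\frac{\eta-m_k}{d_k}. \tag{1.5}
$$

We shall see that the equations $T=t$, $Y=y$ have a unique solution $\rho(t,y)$, $\eta(t,y)$, except on certain half-lines with $y\in\mathbb Z$, where we put $\rho=0$. Off these half-lines the function

$$
\Phi(t,y)=2ty-2\int_t^\infty\big(\eta(s,y)-y\big)\,ds \tag{1.6}
$$

solves the $SU(\infty)$ Toda equation $\Phi_{tt}+(e^{\Phi_y})_y=0$.

**Theorem 1.1.** *There is an absolute constant $C$ such that, for every $N$ and every global solution,*

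$$
\sum_{0<k<N}\Big|Q_k(t)-\int_{k-1/2}^{k+1/2}\Phi(t,y)\,dy\Big|^2\le CN^2\big(1+|t-\log N|\big)\qquad(t\in\mathbb R), \tag{1.7}
$$

$$
\int_{\mathbb R}\sum_{j=1}^N\Big(\sqrt{U_j(t)}-\rho(t,j)\Big)^2dt\le CN^2 . \tag{1.8}
$$

*For $\mathbb{CP}^{N-1}$, the factor $N^2$ can be replaced by $N\log N$ in both estimates.*

For $t=\log N+O(1)$, the natural scale of $w_i$ and $\sqrt{U_j}$ is $N$. The sums in the theorem should therefore be compared with $N^3$.

For $\mathbb{CP}^{N-1}$, put $t=\log N+x$, $y=Ns$, $\rho=N\sigma$ and $\eta=NA$. The functions $\sigma(x,s)$ and $A(x,s)$ are then independent of $N$. They are determined by

$$
\begin{aligned}
x&=\log\sigma-2\sum_{n\ge1}(-1)^nK_0(2\pi n\sigma)\cos2\pi nA,\\
s&=A+2\sigma\sum_{n\ge1}(-1)^nK_1(2\pi n\sigma)\sin2\pi nA,
\end{aligned} \tag{1.9}
$$

where $K_0,K_1$ are modified Bessel functions. Whenever $m_{1/2}>0$, we define the tau function

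$$
\tau(t)=\exp\Big(-\int_{-\infty}^t(t-t')\,U_0(t')\,dt'\Big).
$$

We write $\psi=\Gamma'/\Gamma$, and $\gamma_E$ for Euler's constant.

**Corollary 1.2.** *For $\mathbb{CP}^{N-1}$, let $2|z|=Ne^x$ and $x_c=-\gamma_E-\log2$. As $N\to\infty$, the following hold locally uniformly in $x$.*

1. *With $\varphi(x,s)=-2\int_x^\infty(A(x',s)-s)\,dx'$,*
$$\max_{0\le i<N}\Big|\frac{2w_i}N-\varphi\Big(x,\frac{i+1/2}N\Big)\Big|=O\Big(\sqrt{\frac{\log N}N}\Big).$$

2. *The limit of $2w_0/N$ is $0$ for $x\ge x_c$. For $x<x_c$ it is $-2\int_x^{x_c}A_0(x')\,dx'$, where $A_0(x)\in(0,\frac12)$ solves*
$$x=\log2+\tfrac12\psi(\tfrac12+A_0)+\tfrac12\psi(\tfrac12-A_0).$$

3. *The limit of $N^{-2}\log\tau$ is $0$ for $x\le x_c$. For $x>x_c$ it is*
$$-\int_{x_c}^x(x-x')\,\sigma(x',0)^2dx',$$
*which equals $-(x-x_c)^3/(21\zeta(3))+O((x-x_c)^4)$ as $x\downarrow x_c$.*

Thus there is a third order transition at $|z|=Ne^{-\gamma_E}/4$. To resolve it, define for any global solution with $m_{1/2}>0$

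$$
t_c=\log2N+\frac1N\sum_{0<k<N}\psi\Big(\frac{m_k}N\Big),\qquad \theta=\Big(\frac14\sum_{k>0}m_k^{-3}\Big)^{-1/3}. \tag{1.10}
$$

Let $q$ be the Hastings–McLeod solution [HM] of $q''=\xi q+2q^3$, with $q\sim\operatorname{Ai}$ at $+\infty$. Let $F_2(\xi)=\exp(-\int_\xi^\infty(\xi'-\xi)q(\xi')^2d\xi')$ be the Tracy–Widom distribution.

**Theorem 1.3.** *Consider any sequence of global solutions with $m_{1/2}>0$ and $m_{1/2}/\theta\to\infty$. Put $t=t_c-\xi/\theta$. Then, locally uniformly in $\xi\in\mathbb R$ and with all derivatives,*

$$
\theta^{-1}\,2|z|\,e^{2w_0}\to q(\xi),\qquad \tau\to F_2(\xi),\qquad \theta^{-2}U_{\pm j}\to u_j(\xi)\quad(j\ge0\text{ fixed}).
$$

*The functions $u_j$ are positive. They are given by $u_0=q^2$, $b_{\pm1/2}=\pm q'/q$ and*

$$
u_j+u_{j+1}=b_{j+1/2}^2-\xi,\qquad u_j\,(b_{j+1/2}+b_{j-1/2})=-j. \tag{1.11}
$$

The hypothesis holds whenever $m_{1/2}/N^{2/3}\to\infty$, because $\theta^3\le4N^2$. For $\mathbb{CP}^{N-1}$,

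$$
t_c=\log N+x_c,\qquad\theta=\Big(\frac{4N^2}{7\zeta(3)}\Big)^{1/3}.
$$

Theorem 1.3 rests on an exact formula. Let $\mathcal C$ consist of the rays $\arg\lambda=\pm2\pi/3$, oriented upwards, and put

$$
S(\lambda)=(2N)^{2\lambda}\prod_{0<k<N}\frac{\Gamma\big((m_k+\lambda)/N\big)}{\Gamma\big((m_k-\lambda)/N\big)},\qquad
f(x)=\frac1{2\pi i}\int_{\mathcal C}S(\lambda)e^{-\lambda x}d\lambda . \tag{1.12}
$$

**Theorem 1.4.** *Suppose that $m_{1/2}>0$. Let $H_t$ be the operator on $L^2(-\infty,t)$ with kernel $f(x+y)$. Then $H_t$ is Hilbert–Schmidt, $\|H_t\|<1$, and*

$$
\tau(t)=\det(I-H_t^2),\qquad e^{Q_{1/2}(t)}=2\big[(I-H_t^2)^{-1}f(t+\cdot)\big](t). \tag{1.13}
$$

The usual Lax pair for (1.1) has size $N\times N$. We work instead with a chain of $2\times2$ systems. In section 2 we compute the coefficient connecting their solutions at $t=+\infty$ and $t=-\infty$: periodicity gives a difference equation which determines it. In section 3 we solve the inverse problem and prove Theorems 1.4 and 1.3. In section 4 we prove Theorem 1.1 by an energy estimate and deduce Corollary 1.2.

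We claim no novelty for the continuum solution itself. Its construction from an axially symmetric harmonic function is Ward's [W], and for $\mathbb{CP}^{N-1}$ the harmonic function is, up to normalization, the Ooguri–Vafa potential [OV]. Legendre transforms from self-dual gravity are also the tool used in [BD]. What is new is the convergence, its uniformity, and the critical limit.

Tracy and Widom [TW2] represented solutions of (1.1) by Fredholm determinants with a different kernel, which is small as $|z|\to\infty$. Ours is small as $z\to0$. Formulae of the type (1.13) in inverse scattering go back to Dyson [D]. See [K, Bo] for squares of Hankel operators, and [BC] for symbols that are quotients of Gamma functions. Airy limits of such quotients occur for directed polymers [BCR]. The critical behavior in Theorem 1.3 is the one known for the Gross–Witten model [GW, BDJ].

## 2. Direct Scattering Problem

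In this section we attach a Dirac system to each global solution and compute its reflection coefficient. We first record some consequences of (1.4).

**Lemma 2.1.** *As $t\to-\infty$, we have $Q_k'\to2m_k$ and $U_j\to0$. As $t\to+\infty$, we have $Q_k'=o(e^t)$ and $U_j\sim e^{2t}$.*

*Proof.* Choose $j_0$ with $m_{j_0-1/2}<m_{j_0+1/2}$, so that $U_{j_0}$ decays exponentially at $-\infty$. For $j>j_0$, the sum $Z=\sum_{j_0<k<j}Q_k$ satisfies $Z''=U_{j_0}-U_j$. Hence $Z'-\int_{-\infty}^tU_{j_0}$ is monotone, and its limit at $-\infty$ must equal the finite limit of $Z/t$. With periodicity, this shows that all $Q_k'\to2m_k$ and that all $U_j$ are integrable at $-\infty$. Since $U_j'/U_j$ is bounded there, $U_j\to0$.

At $+\infty$ we have $w_i=o(1)$, and hence $w_i''=o(e^{2t})$. Taylor's formula on an interval of length $e^{-t}$ gives $w_i'=o(e^t)$. ∎

In the rest of sections 2 and 3 we assume that $\mu:=m_{1/2}>0$.

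### 2.1 Lax Pair

We use the classical description of the Toda lattice as a chain of Darboux transformations. For $\Psi_j=(\alpha_j,\beta_j)^T$ and $k=j+\frac12$, consider

$$
\Psi_j'=\begin{pmatrix}\lambda&e^{Q_k}\\ e^{-Q_{k-1}}&-\lambda\end{pmatrix}\Psi_j,\qquad
\Psi_{j+1}=\begin{pmatrix}2\lambda-Q_k'&e^{Q_k}\\ e^{-Q_k}&0\end{pmatrix}\Psi_j. \tag{2.1}
$$

The second equation maps solutions of the first at level $j$ to solutions at level $j+1$. Indeed, differentiation gives

$$
\alpha_{j+1}'=\lambda\alpha_{j+1}+(U_j-Q_k'')\alpha_j,\qquad \beta_{j+1}'=e^{-Q_k}\alpha_{j+1}-\lambda\beta_{j+1},
$$

and $(U_j-Q_k'')\alpha_j=U_{j+1}\alpha_j=e^{Q_{k+1}}\beta_{j+1}$ by (1.3).

At level $0$, anti-symmetry gives the Dirac system

$$
\alpha'=\lambda\alpha+p\beta,\qquad\beta'=p\alpha-\lambda\beta,\qquad p=e^{Q_{1/2}}=\sqrt{U_0}. \tag{2.2}
$$

Here $p\sim e^t$ at $+\infty$. At $-\infty$, both $p$ and $p'$ are $O(e^{2ct})$ for every $c<\mu$.

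### 2.2 The Recessive Solution

Let $P(t)=\int_0^tp$. Constants in this section may depend on the solution.

**Lemma 2.2.** *For each $\lambda\in\mathbb C$, the system (2.2) has a unique solution $\Psi=(\alpha,\beta)^T$ with $e^{P}\Psi\to(1,-1)^T$ as $t\to+\infty$. It is entire in $\lambda$, and*

$$
|\Psi(0,\lambda)|\le Ce^{C|\lambda|^2},\qquad\beta(t,\lambda)=-\alpha(t,-\lambda).
$$

*Proof.* Write $\alpha+\beta=2e^{-P}u$ and $\alpha-\beta=2e^{-P}v$. Then $u'=2pu+\lambda v$ and $v'=\lambda u$. We solve

$$
u(t)=-\lambda\int_t^\infty e^{-2(P(s)-P(t))}v(s)\,ds,\qquad v(t)=1-\lambda\int_t^\infty u(s)\,ds
$$

by iteration. For $t\ge0$ we have $\int_t^\infty e^{-2(P(s)-P(t))}ds\le Ce^{-t}$. So the iteration converges locally uniformly in $\lambda$, and

$$
|v-1|\le\exp(C|\lambda|^2e^{-t})-1,\qquad|u|\le C|\lambda|e^{-t}\exp(C|\lambda|^2e^{-t}).
$$

Two solutions tending to zero have zero Wronskian, which proves uniqueness. The symmetry follows from uniqueness. ∎

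**Lemma 2.3.** *For $\operatorname{Re}\lambda<\mu$, the limit*

$$
a(\lambda)=\lim_{t\to-\infty}e^{-\lambda t}\alpha(t,\lambda)
$$

*exists and is holomorphic, and $pe^{-\lambda t}\beta\to0$ as $t\to-\infty$. For $\operatorname{Re}\lambda\le0$,*

$$
0<|a(\lambda)|\le Ce^{C|\lambda|^2},\qquad \Big|\frac{e^{-\lambda t}\beta}{a}\Big|\le\Big|\frac{e^{-\lambda t}\alpha}{a}\Big|\le\exp\int_{-\infty}^tp . \tag{2.3}
$$

*Proof.* For $t\le0$, Gronwall's inequality gives $|\Psi(t)|\le Ce^{|\operatorname{Re}\lambda||t|}|\Psi(0)|$. Since $(e^{-\lambda t}\alpha)'=pe^{-\lambda t}\beta$, this proves the first assertions and the upper bound on $a$.

Next, $(|\alpha|^2-|\beta|^2)'=2\operatorname{Re}\lambda\,|\Psi|^2$. Integrating from $+\infty$, we get $|\beta|\le|\alpha|$ for $\operatorname{Re}\lambda\le0$. In particular $\alpha$ never vanishes. The logarithmic derivative of $e^{-\lambda t}\alpha$ is $p\beta/\alpha$, which is bounded by $p$ in modulus. Hence $a\ne0$, and (2.3) follows. ∎

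### 2.3 Scattering Data

**Proposition 2.4.** *There is a nonzero constant $c$ such that*

$$
a(\lambda)=c\,(2N)^{-\lambda}\prod_{0<k<N}\Gamma\Big(\frac{m_k-\lambda}N\Big). \tag{2.4}
$$

*Proof.* Start from $\Psi_0=\Psi$ and define $\Psi_1,\dots,\Psi_N$ by (2.1). The first components satisfy

$$
\alpha_1=(2\lambda-Q_{1/2}')\alpha_0+p\beta_0,\qquad\alpha_{j+1}=(2\lambda-Q'_{j+1/2})\alpha_j+U_j\alpha_{j-1}\quad(j\ge1).
$$

For $\operatorname{Re}\lambda<\mu$, Lemmas 2.1–2.3 and induction give

$$
\alpha_j\sim(-e^t)^je^{-P}\quad(t\to+\infty),\qquad e^{-\lambda t}\alpha_j\to a(\lambda)\prod_{0<k<j}(2\lambda-2m_k)\quad(t\to-\infty). \tag{2.5}
$$

At level $N$, the off-diagonal entries in the first equation of (2.1) are $pe^{2Nt}$ and $pe^{-2Nt}$. Therefore

$$
(e^{-Nt}\alpha_N,\ e^{Nt}\beta_N)^T=(e^{-Nt}\alpha_N,\ pe^{-Nt}\alpha_{N-1})^T
$$

solves (2.2) with $\lambda-N$ in place of $\lambda$. By the first part of (2.5), it equals $(-1)^N\Psi(t,\lambda-N)$. The second part now yields

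$$
a(\lambda-N)=a(\lambda)\prod_{0<k<N}(2m_k-2\lambda).
$$

The right side of (2.4), with $c=1$, satisfies the same equation. The quotient of $a$ by this function thus extends to an entire $N$-periodic function. By (2.3), applied in the strip $-N\le\operatorname{Re}\lambda\le0$, the quotient has no zeros and has order at most two. Hence it is the exponential of a polynomial. Periodicity forces it to be $ce^{2\pi in\lambda/N}$ with $n\in\mathbb Z$. It is real on the real axis, so $n=0$. ∎

In summary, $a(-\lambda)/a(\lambda)$ is the function $S$ of (1.12), and for $\lambda\in i\mathbb R$,

$$
\frac{\Psi(t,\lambda)}{a(\lambda)}=\begin{pmatrix}e^{\lambda t}\\-S(\lambda)e^{-\lambda t}\end{pmatrix}+o(1),\qquad t\to-\infty. \tag{2.6}
$$

## 3. Inverse Scattering Problem and Asymptotics near $t=t_c$

We now recover $p$ from $S$ and pass to the limit. Since $|S|=1$ on the imaginary axis, the kernel $f$ needs some care.

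### 3.1 The Kernel $f$

The Weierstrass product for the Gamma function gives

$$
S(\lambda)=e^{2t_c\lambda}\prod_{k>0}E(\lambda/m_k),\qquad E(\zeta)=\frac{1-\zeta}{1+\zeta}\,e^{2\zeta}. \tag{3.1}
$$

Near zero, $\log E(\zeta)=-\frac23\zeta^3+O(\zeta^5)$.

**Lemma 3.1.** *In the sectors $\pi/2\le|\arg\zeta|\le2\pi/3$ we have $|E(\zeta)|\le\min(1,2e^{2\operatorname{Re}\zeta})$. Moreover,*

$$
|E(re^{\pm2\pi i/3})|\le\exp\big(-\tfrac16\min(r^3,r)\big). \tag{3.2}
$$

*Proof.* Since $E'/E=-2\zeta^2/(1-\zeta^2)$,

$$
\frac d{dr}\log|E(re^{\pm2\pi i/3})|=-\frac{r^2(2+r^2)}{1+r^2+r^4}\le-\frac12\min(r^2,1).
$$

This gives (3.2). In the sectors, $|1-\zeta|^2\le3|1+\zeta|^2$. Finally, $|E|=1$ on $i\mathbb R$, so $|E|\le1$ in the sectors by the Phragmén–Lindelöf principle. ∎

We have $\sum_{k>0}1/m_k=\infty$. Applying the exponential bound to finitely many factors of (3.1), and the bound $1$ to the rest, we obtain in these sectors

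$$
|S(\lambda)|\le C_Me^{-M|\operatorname{Re}\lambda|}\qquad\text{for every }M>0. \tag{3.3}
$$

Thus $f$ is entire, and it is real on $\mathbb R$. The part of $\mathcal C$ with $|\lambda|\le\mu$ can be replaced by a segment of the line $\operatorname{Re}\lambda=-\mu/2$. So $f$ and its derivatives are $O(e^{\mu\operatorname{Re}x/2})$ as $\operatorname{Re}x\to-\infty$ with $\operatorname{Im}x$ bounded. In particular $H_t$ is self-adjoint and Hilbert–Schmidt.

Write $\hat g(\lambda)=\int g(x)e^{\lambda x}dx$ for the Fourier transform, with $\lambda\in i\mathbb R$. After pairing $f$ with a compactly supported test function, (3.3) allows us to rotate $\mathcal C$ onto $i\mathbb R$. Hence $\hat f=S$ in the sense of distributions. The formula

$$
\widehat{\mathcal Hg}(\lambda)=S(\lambda)\hat g(-\lambda)
$$

defines a unitary operator $\mathcal H$ on $L^2(\mathbb R)$. For $g\in L^2(-\infty,t)$ it is given by $\mathcal Hg(x)=\int f(x+y)g(y)\,dy$, which is an entire function of $x$. The operator $H_t$ is the compression of $\mathcal H$ to $L^2(-\infty,t)$.

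If $\|H_t\|=1$, then $H_tg=\pm g$ for some $g\ne0$. By unitarity $\mathcal Hg$ vanishes on $(t,\infty)$, and by analyticity it vanishes identically. This is impossible, so $\|H_t\|<1$.

### 3.2 The Marchenko Equations

We recall the triangular representation of the Jost solution [AKNS, FT], which involves only the values of $p$ on $(-\infty,t]$. There are real continuous kernels $M_1(t,s)$ and $M_2(t,s)$, defined for $s\le t$ and exponentially decaying as $s\to-\infty$, such that

$$
J(t,\lambda)=\begin{pmatrix}e^{\lambda t}+\hat M_1(\lambda)\\ \hat M_2(\lambda)\end{pmatrix},\qquad \hat M_l(\lambda)=\int_{-\infty}^tM_l(t,s)e^{\lambda s}ds,
$$

solves (2.2) for $\lambda\in i\mathbb R$ and equals $(e^{\lambda t},0)^T+o(1)$ at $-\infty$. On the diagonal,

$$
2M_2(t,t)=p(t),\qquad2M_1(t,t)=\int_{-\infty}^tp^2. \tag{3.4}
$$

*Proof of Theorem 1.4.* Interchanging the components of $J(t,-\lambda)$ gives a second solution of (2.2). By (2.6),

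$$
\frac\alpha a-e^{\lambda t}=\hat M_1(\lambda)-S(\lambda)\hat M_2(-\lambda),\qquad
\frac\beta a=\hat M_2(\lambda)-S(\lambda)\big(e^{-\lambda t}+\hat M_1(-\lambda)\big).
$$

By (2.3), the left sides multiplied by $e^{-\lambda t}$ are bounded and holomorphic in $\operatorname{Re}\lambda\le0$. By the Paley–Wiener theorem, the left sides are therefore Fourier transforms of distributions supported in $[t,\infty)$. Inverting and restricting to $(-\infty,t)$, we obtain, with $f_t=f(t+\cdot)$,

$$
M_1=H_tM_2,\qquad M_2=f_t+H_tM_1 .
$$

Hence $M_2=(I-H_t^2)^{-1}f_t$, and (3.4) gives the second formula in (1.13).

After translation to $L^2(-\infty,0)$, the operator $H_t^2$ has kernel $\int_{-\infty}^{2t}f(x+s)f(s+y)\,ds$. Its $t$-derivative has rank one, and

$$
\frac d{dt}\log\det(I-H_t^2)=-2\langle f_t,(I-H_t^2)^{-1}f_t\rangle=-2M_1(t,t)=-\int_{-\infty}^tU_0 .
$$

The determinant tends to $1$ as $t\to-\infty$, so it equals $\tau$. ∎

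### 3.3 The Airy Limit

*Proof of Theorem 1.3.* Put $c_k=\theta/m_k$ and $\varepsilon=\theta/\mu$. Then $0<c_k\le\varepsilon$ for $k>0$, $\sum_{k>0}c_k^3=4$, and $\varepsilon\to0$. By (3.1),

$$
g(X):=\frac2\theta f\Big(2t_c-\frac{2X}\theta\Big)=\frac1{\pi i}\int_{\mathcal C}R(\zeta)e^{2\zeta X}d\zeta,\qquad R(\zeta)=\prod_{k>0}E(c_k\zeta).
$$

Since $\sum c_k^5\le4\varepsilon^2$, we have $R(\zeta)\to e^{-8\zeta^3/3}$ locally uniformly. On $\mathcal C$, (3.2) gives

$$
|R(\zeta)|\le\exp\big(-\tfrac23\min(|\zeta|^3,\ |\zeta|/\varepsilon^2)\big).
$$

For small $\varepsilon$, replace the part of $\mathcal C$ with $|\zeta|\le2$ by a segment of $\operatorname{Re}\zeta=-1$. On the new contour, $|e^{2\zeta X}|\le e^{-2(X-X_0)}e^{2|\zeta||X_0|}$ for $X\ge X_0$. Dominated convergence and the contour integral for the Airy function give

$$
\sup_{X\ge X_0}e^{2X}\big|g^{(l)}(X)-\operatorname{Ai}^{(l)}(X)\big|\to0\qquad\text{for all }X_0\in\mathbb R,\ l\ge0. \tag{3.5}
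$$

Let $g_\xi=g(\xi+\cdot)$, and let $G_\xi$ be the operator on $L^2(0,\infty)$ with kernel $g(\xi+X+X')$. For $t=t_c-\xi/\theta$, the substitution $x=t-2X/\theta$ turns (1.13) into

$$
\tau=\det(I-G_\xi^2),\qquad \frac p\theta=\big[(I-G_\xi^2)^{-1}g_\xi\big](0)=g(\xi)+\langle g_\xi,(I-G_\xi^2)^{-1}G_\xi g_\xi\rangle .
$$

When $g$ is replaced by $\operatorname{Ai}$, the operator $G_\xi^2$ is the Airy kernel operator on $(\xi,\infty)$. By Tracy and Widom [TW1], $I-G_\xi^2$ is then invertible, and the two expressions equal $F_2(\xi)$ and $q(\xi)$. By (3.5), $g_\xi$ converges in $L^2$ and $G_\xi$ converges in Hilbert–Schmidt norm, locally uniformly and with all $\xi$-derivatives. Since $p=2|z|e^{2w_0}$, the first two limits follow.

It remains to treat $U_j=U_{-j}$. We show by induction that $\theta^{-2}U_j$ and $dQ_{j+1/2}/d\xi$ converge smoothly to functions $u_j>0$ and $b_{j+1/2}$, and that (1.11) holds. Here $u_{j+1}=u_j-b_{j+1/2}'$, which by (1.3) is then the limit of $\theta^{-2}U_{j+1}$. For $j=0$, the claim follows from $p/\theta\to q>0$ and the Painlevé equation.

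Assume the claim for $j$, and write $b=b_{j+1/2}$. Then $u_j'=u_j(b-b_{j-1/2})=2bu_j+j$. Differentiating the first relation in (1.11) gives

$$
u_{j+1}'+2bu_{j+1}=-(j+1).
$$

Since $u_{j+1}\ge0$, at a zero of $u_{j+1}$ the left side would vanish. Hence $u_{j+1}>0$. It follows that $dQ_{j+3/2}/d\xi$ converges to $b_{j+3/2}=b+u_{j+1}'/u_{j+1}$, and that $u_{j+1}(b_{j+3/2}+b)=-(j+1)$. Differentiating this identity gives $b_{j+3/2}^2-b^2=u_{j+2}-u_j$. This is the remaining relation for $j+1$. ∎

## 4. Continuum Limit and the Phase Transition

In this section the exponents are arbitrary, and $C$ denotes absolute constants. We first invert (1.5), then form an approximate solution of (1.3), and finally compare it with the true solution.

### 4.1 The Hodograph Solution

Termwise differentiation of (1.5) gives

$$
T_\rho>0,\qquad Y_\eta=\rho T_\rho,\qquad Y_\rho=-\rho T_\eta. \tag{4.1}
$$

The functions $T$ and $Y-\eta$ are $N$-periodic in $\eta$, and they are even and odd respectively. Thus $Y=\eta$ when $\eta\in\frac N2\mathbb Z$, and $|Y-\eta|\le N$ everywhere. Poisson summation gives

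$$
\begin{aligned}
T&=\log\rho-\frac2N\sum_{0<k<N}\sum_{n\ge1}K_0\Big(\frac{2\pi n\rho}N\Big)\cos\frac{2\pi n(\eta-m_k)}N,\\
Y&=\eta+\frac{2\rho}N\sum_{0<k<N}\sum_{n\ge1}K_1\Big(\frac{2\pi n\rho}N\Big)\sin\frac{2\pi n(\eta-m_k)}N .
\end{aligned}
$$

This proves (1.9). It also shows that

$$
|T-\log\rho|+N|T_\eta|+N^{-1}|Y-\eta|\le Ce^{-\rho/N}\qquad(\rho\ge N). \tag{4.2}
$$

Let $\mathcal G=\{j:m_{j-1/2}<m_{j+1/2}\}$. For $j\in\mathcal G$, consider the gap $(m_{j-1/2},m_{j+1/2})$ on the axis $\rho=0$. There $Y=j$, while $T(0,\cdot)$ is strictly concave and tends to $-\infty$ at both ends. Let $t_j$ be its maximum. We call $(-\infty,t_j]\times\{j\}$ a *slit*.

**Lemma 4.1.** *The map $(T,Y)$ is a diffeomorphism from $\{\rho>0\}$ onto the complement of the slits in $\mathbb R^2$. The function $\rho(t,y)$, extended by zero to the slits, is continuous. The function $\eta(t,y)$ increases with $y$. If $|y-k|<\frac12$, then $\eta(t,y)\to m_k$ as $t\to-\infty$.*

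*Proof.* Fix $t$. If $T(0,\eta)<t$, let $r_t(\eta)$ be the root of $T(\cdot,\eta)=t$; here $T(0,m_k)=-\infty$. Otherwise put $r_t(\eta)=0$. The function $r_t$ is continuous. Its zero set consists of one compact interval in each gap with $t\le t_j$.

Where $r_t>0$, the derivative of $Y(r_t(\eta),\eta)$ is $\rho|\nabla T|^2/T_\rho>0$. So this function of $\eta$ is continuous and nondecreasing, maps onto $\mathbb R$, and is constant only on the intervals just described. This proves bijectivity and the monotonicity of $\eta$. The Jacobian is $\rho|\nabla T|^2>0$.

Suppose that $\rho\ge\delta>0$ along a sequence converging to a point of a slit. By (4.2) and $|Y-\eta|\le N$, the preimages accumulate at a point of $\{\rho>0\}$. That point would be mapped to the slit, which is impossible. Hence $\rho$ is continuous.

Finally, fix $\eta_-<m_k<\eta_+$, with $\eta_\pm$ different from all the exponents. For very negative $t$ we have $r_t(\eta_\pm)=0$. Also $Y(0,\eta_-)\le k-\frac12$ and $Y(0,\eta_+)\ge k+\frac12$. Hence $\eta_-<\eta(t,y)<\eta_+$. ∎

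Inverting the Jacobian matrix gives

$$
\rho_y=-\frac{T_\eta}{\rho|\nabla T|^2},\qquad\eta_t=-\rho\rho_y,\qquad\eta_y=(\log\rho)_t. \tag{4.3}
$$

Put $W=\rho^2$. By (4.2), the integral in (1.6) converges and $\log\rho-t\to0$ as $t\to+\infty$. Thus, off the slits,

$$
\Phi_t=2\eta,\qquad\Phi_y=\log W,\qquad\Phi_{tt}=-W_y. \tag{4.4}
$$

**Proposition 4.2.** *The following estimates hold.*

(a) $\displaystyle\int_{\mathbb R}\int_0^N|W_y|\,dy\,dt\le CN^2$.

(b) $|\partial_y\log\rho|\le2/\operatorname{dist}(y,\mathcal G)$.

(c) *If $\rho(t,j)>0$ and $|y-j|<1$, then $\rho(t,y)\ge e^{-1}(1-|y-j|)^{128}\rho(t,j)$.*

(d) *For $\mathbb{CP}^{N-1}$ and $y\notin\mathbb Z$, we have $\int_{\mathbb R}|W_y(t,y)|\,dt\le N$.*

The proof is in Appendix A.

### 4.2 The Approximate Solution

Define

$$
\tilde Q_k=\int_{k-1/2}^{k+1/2}\Phi\,dy,\qquad\tilde U_j=e^{\tilde Q_{j+1/2}-\tilde Q_{j-1/2}},\qquad W_j=W(t,j).
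$$

Integrate the last equation of (4.4) over $[t_1,t_2]\times[k-\frac12+\delta,k+\frac12-\delta]$ and let $\delta\to0$. Since $\eta$ is locally bounded and $W$ is continuous, $\tilde Q_k$ is of class $C^2$ and

$$
\tilde Q_k''=W_{k-1/2}-W_{k+1/2}. \tag{4.5}
$$

By Lemma 4.1, $\tilde Q_k'\to2m_k$ at $-\infty$. By (4.2), $\tilde Q_k-2kt\to0$ at $+\infty$. The failure of $\tilde Q$ to solve (1.3) is measured by

$$
e(t)=\sum_{j=1}^N\frac{(W_j-\tilde U_j)^2}{\tilde U_j},\qquad\mathcal E=\int_{\mathbb R}e(t)\,dt.
$$

**Proposition 4.3.** *We have $\mathcal E\le CN^2$. For $\mathbb{CP}^{N-1}$, we have $\mathcal E\le CN\log N$.*

*Proof.* By Proposition 4.2(b), $\log W$ is locally integrable in $y$. Hence

$$
\log\tilde U_j=\int_{j-1}^{j+1}(1-|y-j|)\log W\,dy+\big[\Phi(t,j+0)-\Phi(t,j-0)\big].
$$

The jump vanishes off the slit. On the slit it is nonpositive, because $\Phi_t=2\eta$ increases with $y$ and the jump is zero for large $t$.

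If $W_j>0$, then $\tilde U_j$ is a weighted geometric mean of $W$ over $[j-1,j+1]$, and (c) gives $W_j\le C\tilde U_j$. If $W_j=0$, then $\tilde U_j$ is at most the maximum of $W$ on that interval. In both cases,

$$
|W_j-\tilde U_j|\le\int_{j-1}^{j+1}|W_y|\,dy,\qquad\Big|\frac{W_j}{\tilde U_j}-1\Big|\le C. \tag{4.6}
$$

Multiplying these bounds and using (a), we obtain $\mathcal E\le CN^2$.

For $\mathbb{CP}^{N-1}$ we have $\mathcal G=N\mathbb Z$. So (b) improves the second bound in (4.6) to $C/(1+\operatorname{dist}(j,N\mathbb Z))$. By (d), the first bound has $t$-integral at most $2N$. Summing over $j$ gives $\mathcal E\le CN\log N$. ∎

### 4.3 The Energy Estimate

The comparison is of relative entropy type. It uses the following inequality, proved in Appendix B, which requires no bound on the unknown $U$.

**Lemma 4.4.** *For $U,\tilde U>0$ and $W\ge0$,*

$$
(U-W)\log\frac U{\tilde U}\ge\Big(\sqrt U-\sqrt{\tilde U}\Big)^2-\frac{3(W-\tilde U)^2}{\tilde U}.
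$$

*Proof of Theorem 1.1.* The difference $v_k=Q_k-\tilde Q_k$ is odd and $N$-periodic in $k$. Let $|v|$ be its Euclidean norm over a period, and put $V=|v|^2$. Subtract (4.5) from (1.3), multiply by $v_k$, and sum by parts. Since $v_{j+1/2}-v_{j-1/2}=\log(U_j/\tilde U_j)$, Lemma 4.4 gives

$$
\frac12V''=|v'|^2+\sum_{j=1}^N(U_j-W_j)\log\frac{U_j}{\tilde U_j}\ \ge\ |v'|^2+\sum_{j=1}^N\Big(\sqrt{U_j}-\sqrt{\tilde U_j}\Big)^2-3e. \tag{4.7}
$$

At $+\infty$ we have $V\to0$, so $\liminf V'\le0$ there.

We claim that $\limsup V'\ge0$ at $-\infty$. Otherwise $V'\le-\delta<0$ and $V>0$ on some half-line $t\le t_1$. There (4.7) and the Cauchy–Schwarz inequality give $(\sqrt V)''\ge-3e/\sqrt V$. By Lemma 2.1, $|(\sqrt V)'|\le|v'|\to0$ at $-\infty$. Since $V$ is decreasing, integration yields $V'(t)\ge-6\int_{-\infty}^te$. The right side tends to zero as $t\to-\infty$, a contradiction.

We can therefore integrate (4.7) between suitable sequences tending to $\pm\infty$. This gives

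$$
\int_{\mathbb R}\Big(|v'|^2+\sum_{j=1}^N\Big(\sqrt{U_j}-\sqrt{\tilde U_j}\Big)^2\Big)dt\le3\mathcal E. \tag{4.8}
$$

Also $(\sqrt{\tilde U_j}-\sqrt{W_j})^2\le(W_j-\tilde U_j)^2/\tilde U_j$. Hence the left side of (1.8) is at most $8\mathcal E$.

By (4.2), there is an absolute constant $C_0$ such that $\rho\ge N$, and so $\tilde U_j\ge N^2$, for $t\ge\log N+C_0$. Put $\delta_j=v_{j+1/2}-v_{j-1/2}$. By (4.8), at some $t_*\in[\log N+C_0,\log N+C_0+1]$ we have

$$
\sum_{j=1}^N(e^{\delta_j/2}-1)^2\le3\mathcal E/N^2.
$$

Since $v$ is periodic and odd, at $t=t_*$

$$
\max_k|v_k|\le\sum_{j=1}^N\max(\delta_j,0)\le2\sum_{j=1}^N|e^{\delta_j/2}-1|\le2\sqrt{3\mathcal E/N}.
$$

Thus $V(t_*)\le12\mathcal E$. Finally, (4.8) gives $|v(t)-v(t_*)|^2\le3\mathcal E|t-t_*|$. So $V(t)\le C\mathcal E(1+|t-\log N|)$, and Proposition 4.3 completes the proof. ∎

### 4.4 The $\mathbb{CP}^{N-1}$ Model

*Proof of Corollary 1.2.* Here $\Phi-2ty=N\varphi(x,y/N)$ and $\varphi_s=2\log\sigma-2x$. By Proposition 4.2(b), $\varphi_s$ has at most logarithmic singularities at $s=0,1$, locally uniformly in $x$. So $\varphi$ extends continuously to $\mathbb R\times[0,1]$, and its oscillation over an $s$-interval of length $1/N$ is $O(N^{-1}\log N)$. Part 1 now follows from (1.7) with the factor $N\log N$.

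On the gap $|A|<\frac12$, formula (1.5) reads

$$
T(0,NA)-\log N=\log2+\tfrac12\psi(\tfrac12+A)+\tfrac12\psi(\tfrac12-A).
$$

The maximum is at $A=0$ and equals $x_c$. By the proof of Lemma 4.1, $A(x,0+)$ equals $A_0(x)$ for $x<x_c$, and equals $0$ for $x\ge x_c$. Part 2 is thus the case $i=0$ of part 1.

By (1.8) with the factor $N\log N$, the difference $\sqrt{U_0}/N-\sigma(\cdot,0)$ tends to zero in $L^2(\mathbb R,dx)$. Therefore

$$
N^{-2}(\log\tau)'\to-\int_{-\infty}^x\sigma(x',0)^2dx'
$$

locally uniformly. We have $\sigma(x,0)=0$ for $x\le x_c$, and $\tau(t_c)\to F_2(0)>0$ by Theorem 1.3. This gives the limit in part 3. On the line $A=0$, expanding (1.5) in $\sigma$ gives

$$
x-x_c=\frac{\sigma^2}4\sum_{n\in\mathbb Z}|n+\tfrac12|^{-3}+O(\sigma^4)=\frac{7\zeta(3)}2\sigma^2+O(\sigma^4).
$$

The expansion in part 3 follows. ∎

*Remark.* The two regimes match. The left tail $\log F_2(\xi)\sim-|\xi|^3/12$, with $\xi=-\theta(x-x_c)$, gives $-N^2(x-x_c)^3/(21\zeta(3))$, as in part 3.

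*Remark.* The coupling of [BD] is $|\beta|=e^x$, and $\varphi$ solves their equation (4.9). Keeping only the singular and constant terms of (1.5) at the point $\sigma=0$, $A=\frac12$ gives $\sigma^2=s(1-s)/(x-\log2+\gamma_E)^2$. This is their small $\beta$ condition (4.12), including Euler's constant.

## Appendix A. Proof of Proposition 4.2

(a) By (4.3), and since the Jacobian is $\rho|\nabla T|^2$, the integral equals

$$
2\int_0^\infty\int_0^N\rho|T_\eta|\,d\eta\,d\rho.
$$

Unfolding the sum over $k$ gives

$$
\int_0^N|T_\eta|\,d\eta\le\frac N2\int_{\mathbb R}\frac{|u|\,du}{(\rho^2+u^2)^{3/2}}=\frac N\rho .
$$

Use this for $\rho\le N$, and use (4.2) for $\rho\ge N$.

(b) Define angles by $\sin\vartheta_k=\rho/d_k$ and $\cos\vartheta_k=(\eta-m_k)/d_k$. Put

$$
B_1=\rho^2T_\rho=\tfrac12\sum_k\sin^3\vartheta_k,\qquad B_2=\rho^2T_\eta=\tfrac12\sum_k\sin^2\vartheta_k\cos\vartheta_k,\qquad B=\sqrt{B_1^2+B_2^2}.
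$$

By (4.3),

$$
\partial_y\log\rho=-B_2/B^2. \tag{A.1}
$$

Let $n\in\mathcal G$ be determined by $m_{n-1/2}\le\eta<m_{n+1/2}$. Replacing each $\cos\vartheta_k$ in the definition of $Y$ by its sign, with $\operatorname{sgn}0=1$, gives $n$. For $|c|\le1$,

$$
\big|c-\operatorname{sgn}c+\tfrac12c(1-c^2)\big|=\tfrac12(1-|c|)^2(2+|c|)\le(1-c^2)^2.
$$

Consequently

$$
\big|Y-n+\tfrac12B_2\big|\le\tfrac12\sum_k\sin^4\vartheta_k\le B_1\min\big(1,(2B_1)^{1/3}\big). \tag{A.2}
$$

In particular $|Y-n|\le2B$. Together with (A.1), this proves (b).

(c) By the symmetry $(\eta,y)\mapsto(-\eta,-y)$, it suffices to treat $y>j$. Parametrize the level curve $T=t$ by arclength $\ell$ in the metric $(d\rho^2+d\eta^2)/\rho^2$, with $\ell=0$ at $Y=j$. By (4.1), $dY/d\ell=B$.

In this metric $\log\rho$ and all the functions $\log\sin\vartheta_k$ are $1$-Lipschitz. Hence $\log B_1$ is $3$-Lipschitz. On $0\le\ell\le1$, the function $\log\rho$ decreases by at most $1$. For $\ell\ge1$,

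$$
Y-j\ge\int_{\ell-1}^\ell B_1\,d\ell'\ge\frac{1-e^{-3}}3B_1>\frac{B_1}4. \tag{A.3}
$$

Consider a point with $\ell\ge1$ and $Y<j+1$ at which $\partial_y\rho<0$. There $B_2>0$. We claim that $1/B\le128/(j+1-Y)$.

This is clear if $B_1\ge1/128$. Otherwise (A.2) and (A.3) give

$$
n\ge Y+\tfrac12B_2-\tfrac14B_1>j.
$$

Since $n$ is an integer, $j+1-Y\le n-Y\le2B$, and the claim follows.

By (A.1), we conclude that $\partial_y\log\rho\ge-128/(j+1-y)$ wherever $\ell\ge1$ and $y<j+1$. Integration proves (c).

(d) Write $1/d_k=\pi^{-1/2}\int_0^\infty u^{-1/2}e^{-ud_k^2}du$. The periodized Gaussian $\sum_ne^{-u(x-nN)^2}$ is decreasing on $0<x<N/2$, by Poisson summation and Jacobi's triple product. Hence $T_\eta$ has a constant sign on each of the strips $0<\eta<N/2$ and $N/2<\eta<N$. These correspond to $0<y<N/2$ and $N/2<y<N$.

By (4.3), $\eta(\cdot,y)$ is therefore monotone. For $0<y<N$ it runs from $N/2$ to $y$. Thus

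$$
\int_{\mathbb R}|W_y|\,dt=2\int_{\mathbb R}|\eta_t|\,dt=|N-2y|\le N.
$$

Other values of $y$ follow by periodicity. ∎

## Appendix B. Proof of Lemma 4.4

By homogeneity we may take $\tilde U=1$. Put $r=|\sqrt U-1|$. The Cauchy–Schwarz inequality, applied to $\int_1^Uu^{-1/2}du$, gives $(U-1)\log U\ge4r^2$. This proves the lemma when $(1-W)\log U\ge0$.

If $U>1$ and $W>1$, then $\log U\le2r$, so

$$
(U-W)\log U\ge4r^2-2(W-1)r.
$$

If $U<1$ and $W<1$, then $|U\log U|\le2r$ and $r<1$, so

$$
(U-W)\log U=W(U-1)\log U+(1-W)U\log U\ge4r^2-6(1-W)r.
$$

In both cases the result follows from $6|1-W|r\le3r^2+3(1-W)^2$. ∎

## References

[AKNS] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, *The inverse scattering transform: Fourier analysis for nonlinear problems*, Stud. Appl. Math. 53 (1974), 249–315.

[BC] G. Blower and Y. Chen, *On determinant expansions for Hankel operators*, arXiv:1901.05788.

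[BCR] A. Borodin, I. Corwin and D. Remenik, *Log-Gamma polymer free energy fluctuations via a Fredholm determinant identity*, Comm. Math. Phys. 324 (2013), 215–232.

[BD] M. Bourdeau and M. R. Douglas, *Topological-antitopological fusion and the large $N$ $CP^N$ model*, Nuclear Phys. B 420 (1994), 243–267; arXiv:hep-th/9312095.

[BDJ] J. Baik, P. Deift and K. Johansson, *On the distribution of the length of the longest increasing subsequence of random permutations*, J. Amer. Math. Soc. 12 (1999), 1119–1178.

[Bo] T. Bothner, *A Riemann-Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels*, arXiv:2205.15007.

[CV1] S. Cecotti and C. Vafa, *Topological–anti-topological fusion*, Nuclear Phys. B 367 (1991), 359–461.

[CV2] S. Cecotti and C. Vafa, *Exact results for supersymmetric σ models*, Phys. Rev. Lett. 68 (1992), 903–906.

[D] F. J. Dyson, *Fredholm determinants and inverse scattering problems*, Comm. Math. Phys. 47 (1976), 171–183.

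[FT] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[GIL] M. A. Guest, A. R. Its and C.-S. Lin, *The tt\*-Toda equations of $A_n$ type*, arXiv:2302.04597.

[GW] D. J. Gross and E. Witten, *Possible third-order phase transition in the large-$N$ lattice gauge theory*, Phys. Rev. D 21 (1980), 446–453.

[HM] S. P. Hastings and J. B. McLeod, *A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation*, Arch. Rational Mech. Anal. 73 (1980), 31–51.

[K] A. Krajenbrink, *From Painlevé to Zakharov-Shabat and beyond: Fredholm determinants and integro-differential hierarchies*, arXiv:2008.01509.

[Mo] T. Mochizuki, *Harmonic bundles and Toda lattices with opposite sign*, arXiv:1301.1718.

[OV] H. Ooguri and C. Vafa, *Summing up Dirichlet instantons*, Phys. Rev. Lett. 77 (1996), 3296–3298.

[TW1] C. A. Tracy and H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994), 151–174.

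[TW2] C. A. Tracy and H. Widom, *Asymptotics of a class of solutions to the cylindrical Toda equations*, Comm. Math. Phys. 190 (1998), 697–721.

[W] R. S. Ward, *Einstein–Weyl spaces and $SU(\infty)$ Toda fields*, Classical Quantum Gravity 7 (1990), L95–L98.
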